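\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\RG{\mathcal R}
\def\LG{\mathcal L}
\def\HC{\mathcal H}
\def\eps{\varepsilon}
\def\below{\trianglelefteq}

\begin{document}

\title{The visual metric on the boundary of the ray graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bavard and Walker identified the Gromov boundary of the ray graph with a quotient of a subset of the circle. We prove a metric form of their theorem: along chains of rays which are increasing on the circle, the visual metric satisfies the ultrametric inequality up to a constant factor. We then show that this is the only restriction on subsets of the boundary. This determines which separable metric spaces embed quasisymmetrically or uniformly in the boundary, and which embed coarsely in the ray graph.
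\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The \emph{ray graph} $\RG$ of the plane minus a Cantor set $S$ was proposed by Calegari \cite{Calegari} as a replacement for the curve graph. Bavard \cite{Bavard} proved that it is hyperbolic and unbounded, and Schaffer-Cohen \cite{SC} proved that it is quasi-isometric to the mapping class group $\Mod(S)$.

Bavard and Walker \cite{BW} described its Gromov boundary $\partial\RG$. Geodesics leaving the isolated end of $S$ are parametrized by a circle. The \emph{high-filling} ones form a subset $\HC$ of this circle, and $\partial\RG$ is homeomorphic to the quotient of $\HC$ in which disjoint rays are identified. One step of the proof was completed by Chen in the appendix of \cite{ABV}. The theorem has been extended to other surfaces with an isolated puncture \cite{BW2}, and more has been learned about filling rays \cite{Bavard2,CR} and about the boundary points represented by laminations \cite{ABV}.

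These results concern the points and the topology of $\partial\RG$. But every separable metrizable space is a quotient of a subset of the circle, and the geometry of $\RG$ is recorded by the \emph{visual metric} on $\partial\RG$. What is known about this geometry suggests that it is very large. Leininger and Schleimer \cite{LS} embedded each real hyperbolic space quasi-isometrically in some curve graph, and Kopreski \cite{Kopreski} showed that a wide class of arc graphs of infinite type surfaces have infinite asymptotic dimension.

In this paper we relate the circle to the visual metric, and we use the relation to find exactly how large $\partial\RG$ and $\RG$ are.

\subsection{Results}

Cutting the circle at a base loop gives a linear order on $\HC$. Write $[l]\in\partial\RG$ for the point determined by $l\in\HC$, and let $\rho$ be a visual metric. We prove that there is a constant $C$ such that, for every $m$ and all $l_0<l_1<\dots<l_m$ in $\HC$,
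\begin{equation}\label{eq:main}
\rho([l_0],[l_m])\le C\max_{0\le i<m}\rho([l_i],[l_{i+1}]).
\end{equation}
See Theorem~\ref{thm:chain}. The point is that $C$ does not depend on $m$: one cannot travel far in $\partial\RG$ by small steps while moving monotonically on the circle.

We also prove the converse. Call a linear order on a metric space an \emph{$(r,R)$-order} if every increasing chain with steps of size at most $r$ has diameter at most $R$. Let $Z$ be a separable metric space.
\begin{enumerate}
\item If $Z$ is bounded, it embeds quasisymmetrically in $\partial\RG$ if and only if it has a linear order satisfying the analogue of \eqref{eq:main}. In that case a snowflake of $Z$ has a bi-Lipschitz embedding (Theorem~\ref{thm:qs}).
\item $Z$ embeds uniformly in $\partial\RG$ if and only if for every $R>0$ it has an $(r,R)$-order for some $r>0$ (Theorem~\ref{thm:uniform}).
\item $Z$ embeds coarsely in $\RG$ if and only if for every $r>0$ it has an $(r,R)$-order for some $R$ (Theorem~\ref{thm:coarse}). If $Z$ is geodesic and hyperbolic, the embedding can be taken to multiply distances by a constant, up to a bounded error (Theorem~\ref{thm:hyperbolic}).
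\end{enumerate}
Thus $\partial\RG$ is universal among the bounded separable spaces satisfying \eqref{eq:main}. The conditions are real restrictions. No infinite-dimensional Banach space embeds coarsely in $\RG$, and the unit ball of such a space never embeds uniformly in $\partial\RG$. In particular, there are separable hyperbolic spaces which do not embed in the ray graph (Corollary~\ref{cor:banach}).

The proof of \eqref{eq:main} combines the unicorn paths of Hensel, Przytycki and Webb \cite{HPW} with the Jordan curve theorem. The embeddings build on the mechanism by which Bavard \cite{Bavard} showed that $\RG$ is unbounded: a ray which winds around another ray forces its neighbors to begin like that ray. We make rays wind around whole families of rays, and the order is what keeps the resulting spirals disjoint. A different condition on ordered metric spaces, also implied by finite Assouad--Nagata dimension, was studied by Erschler and Mitrofanov \cite{EM}.

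\subsection{Outline}

Section~\ref{sec:background} collects the facts we need about rays, unicorn paths and orders. In Section~\ref{sec:chains} we prove \eqref{eq:main}. Section~\ref{sec:spirals} contains the construction of rays with prescribed distances, and is independent of Section~\ref{sec:chains}. In Section~\ref{sec:subspaces} we put the two together.

\section{The ray graph and its boundary}\label{sec:background}

\subsection{Rays, loops and the circle}

We regard $S$ as the sphere $\Sph^2$ minus a Cantor set $K$ and an isolated point $\infty$. We give it a complete hyperbolic metric of the first kind, with a cusp at $\infty$. The following material can be found in \cite[Section~2]{BW}.

A \emph{short ray} is an isotopy class of simple arcs in $S$ from $\infty$ to a point of $K$. A \emph{loop} is an isotopy class of essential simple arcs from $\infty$ to itself. Each has a unique geodesic representative, and two classes can be made disjoint in $S$ exactly when their geodesics are disjoint. The \emph{ray graph} $\RG$ and the \emph{loop graph} $\LG$ have as vertices the short rays and the loops respectively, with edges for disjointness. They are hyperbolic and quasi-isometric to each other \cite{Bavard}. Orientations of loops are ignored when we measure distances.

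We take the upper half-plane as universal cover, so that the cusp lifts to the point at infinity with stabilizer generated by $z\mapsto z+1$. A geodesic leaving $\infty$ has a family of vertical lifts, whose endpoints define a point of $\R/\Z$. We call this point its \emph{foot}, and we identify rays and oriented loops with their feet. The circle $\R/\Z$ is the boundary of the conical cover of \cite{BW}. Disjoint non-isotopic rays leave $\infty$ in the cyclic order of their feet.

Fix an oriented loop $o$. Removing its foot from the circle gives a linear order $<$ on all other geodesics leaving $\infty$. For loops $x,y$ we write
\[
|x|=d(o,x),\qquad (x\cdot y)=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]

\subsection{Unicorn paths}

For a point $q$ on an oriented geodesic $a$ leaving $\infty$, let $a[\infty,q]$ be the initial segment ending at $q$. Given oriented loops $a,b$, the \emph{unicorn path} $P(a,b)$ consists of $a$, $b$, and those loops $a[\infty,q]\cup b[\infty,q]$, with $q\in a\cap b$, which are simple. These loops form a path from $a$ to $b$ in $\LG$.

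\begin{lemma}[{\cite[Proposition 3.5]{Bavard}, after \cite{HPW}; see \cite[Lemma 3.2.5]{BW}}]
The path $P(a,b)$ lies in the $6$-neighborhood of any geodesic of $\LG$ from $a$ to $b$.
\end{lemma}

By the triangle inequality, it follows that
\begin{align}
|c|&\ge (a\cdot b)-6 &&\text{for } c\in P(a,b),\label{eq:U1}\\
d(c,b)&\le |b|-|c|+12 &&\text{for } c\in P(o,b).\label{eq:U2}
\end{align}

\subsection{The boundary}

A \emph{visual metric} on the boundary of a geodesic hyperbolic space is a metric bi-Lipschitz to $a^{-(\xi\cdot\xi')}$ for some $a>1$. Here the Gromov product is extended to the boundary by taking limits along sequences, and is well defined up to a uniformly bounded error. An embedding $g$ of metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(gx,gy)\le\eta(t)\,d(gx,gz).
\]
Its inverse is then quasisymmetric too. Visual metrics exist, and quasi-isometries induce quasisymmetric homeomorphisms between boundaries \cite[Section~6]{BS}. We identify $\partial\LG$ with $\partial\RG$ in this way, and we fix a visual metric $\rho$ on $\partial\RG$.

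A simple geodesic leaving $\infty$ is \emph{high-filling} if it cannot be joined to a loop by a finite sequence of such geodesics, each disjoint from the next. Let $\HC$ be the set of high-filling rays. For $l\in\HC$, the simple loops $l[\infty,q]\cup o[\infty,q]$, ordered along $l$, form the infinite unicorn path $P(o,l)$. If they are oriented to begin along $l$, their feet converge to the foot of $l$.

\begin{theorem}[{\cite[Theorems 5.1.1 and 5.4.3]{BW}, \cite[Appendix A]{ABV}}]\label{thm:BW}
For $l\in\HC$, the path $P(o,l)$ converges to a point $[l]\in\partial\RG$. The map $l\mapsto[l]$ is onto, it identifies two distinct rays exactly when they are disjoint, and it is a topological quotient map.
\end{theorem}

\subsection{Orders on metric spaces}

\begin{definition}
Let $Z$ be a metric space with a linear order. An \emph{increasing $r$-chain} is a finite sequence $z_0<\dots<z_m$ with $d(z_i,z_{i+1})\le r$ for all $i$. The order is an \emph{$(r,R)$-order} if every increasing $r$-chain has diameter at most $R$. It is a \emph{chain order} if there is $C$ such that it is an $(r,Cr)$-order for every $r>0$. Equivalently,
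\begin{equation}\label{eq:chain}
\diam\{z_0,\dots,z_m\}\le C\max_i d(z_i,z_{i+1})
\end{equation}
for every increasing sequence.
\end{definition}

An order can be pulled back by any map, by ordering each fiber arbitrarily. The image of an increasing sequence is then increasing once repetitions are deleted.

A map $f$ is a \emph{coarse embedding} if $d(fx,fy)$ is bounded above and below by nondecreasing functions of $d(x,y)$ which tend to infinity. It is a \emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous. By pulling back orders, we see that the property ``for every $r$ there is an $(r,R)$-order for some $R$'' passes to coarsely embedded spaces. Likewise, ``for every $R>0$ there is an $(r,R)$-order for some $r>0$'' passes to uniformly embedded spaces.

\begin{lemma}\label{lem:qs}
Let $g$ be $\eta$-quasisymmetric. If a sequence $z_0,\dots,z_m$ satisfies \eqref{eq:chain} with constant $C$, then its image satisfies \eqref{eq:chain} with constant $2\eta(C)$.
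\end{lemma}
\begin{proof}
Choose $i$ maximizing $d(z_i,z_{i+1})$. For every $j$ we have $d(z_i,z_j)\le C\,d(z_i,z_{i+1})$, so $d(gz_i,gz_j)\le\eta(C)\,d(gz_i,gz_{i+1})$.
\end{proof}

\begin{lemma}\label{lem:slabs}
Let $X$ be partitioned into sets $X_0,X_1,\dots$, each with an $(r,R)$-order. Suppose that points of $X_k$ and $X_l$ are more than $r$ apart whenever $|k-l|\ge2$. Then $X$ has an $(r,2R+r)$-order.
\end{lemma}
\begin{proof}
List the sets of even index before those of odd index, keeping the order within each set. An increasing $r$-chain then consists of a chain in one even set followed by a chain in one odd set, either of which may be empty.
\end{proof}

\section{Increasing chains of rays}\label{sec:chains}

\subsection{Stopping loops at a slit}

In this section all loops denoted $x$, $y$ or $x_i$ are oriented geodesics, representing distinct vertices of $\LG$ other than $o$. We shorten them all by one rule, and then compare the results.

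Let $t$ be a point of $o$ which lies on none of these loops, and call $o[\infty,t]$ the \emph{slit}. If $x$ meets the slit, let $q$ be the first point at which it does so, and set
\[
x^t=x[\infty,q],\qquad c_t(x)=x^t\cup o[\infty,q].
\]
If $x$ misses the slit, set $x^t=x$. The loop $c_t(x)$ is simple, so it belongs to $P(o,x)$. Every interior vertex of $P(o,x)$ arises in this way, for $t$ just beyond its corner. In particular, $|c_t(x)|$ takes every integer value strictly between $0$ and $|x|$.

\begin{lemma}\label{lem:slit}
Suppose that $x$ meets the slit and $|c_t(x)|\le(x\cdot y)-8$. Then $y$ meets the slit, $x^t$ and $y^t$ are disjoint, and $d(c_t(x),c_t(y))\le1$.
\end{lemma}
\begin{proof}
Suppose that $y^t$ meets $x^t$, and let $q$ be the first such point along $y$. The loop $e=y[\infty,q]\cup x[\infty,q]$ is simple, so it lies in $P(x,y)$. Before reaching $q$, the loop $y$ meets neither $x^t$ nor the slit, so it misses $c_t(x)$. The rest of $e$ is a subarc of $c_t(x)$. Pushing this subarc to the side from which $y$ arrives makes $e$ disjoint from $c_t(x)$. By \eqref{eq:U1},
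\[
|c_t(x)|\ge|e|-1\ge(x\cdot y)-7,
\]
a contradiction. So $x^t$ and $y^t$ are disjoint.

If $y$ missed the slit, it would now be disjoint from $c_t(x)$. This would give $|c_t(x)|\ge|y|-1\ge(x\cdot y)-1$, which is again impossible.

Finally, $c_t(x)$ and $c_t(y)$ meet only along the shorter of their two segments of $o$. Pushing that segment to the side from which its loop arrives makes them disjoint.
\end{proof}

\subsection{Left and right loops}

Suppose that $x$ meets the slit. Together with $\infty$, the loop $c_t(x)$ is a Jordan curve in $\Sph^2$. Let $D_t(x)$ be the closed disk bounded by this curve which does not contain $t$. The part of the slit beyond the end of $x^t$ is connected, contains $t$, and misses the curve. Hence $D_t(x)$ meets the slit only along $c_t(x)$.

Near $\infty$, the curve consists of the initial ends of $x$ and $o$. So the geodesics which begin in the interior of $D_t(x)$ are either all those greater than $x$ or all those less than $x$. We call $x$ \emph{right} in the first case and \emph{left} in the second. The next lemma is where we use the fact that $S$ is planar.

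\begin{lemma}\label{lem:nest}
Let $x<y$ both meet the slit, and suppose that $x^t$ and $y^t$ are disjoint. If $x$ is right, then $y$ is right and $D_t(y)\subset D_t(x)$. If $y$ is left, then $x$ is left and $D_t(x)\subset D_t(y)$.
\end{lemma}
\begin{proof}
Suppose that $x$ is right. Then $y^t$ begins inside $D_t(x)$. Before its endpoint it meets neither $x^t$ nor the slit, so it stays in $D_t(x)$. Its endpoint therefore lies on the segment of $o$ contained in $c_t(x)$, and hence $c_t(y)\subset D_t(x)$. One of the disks bounded by $c_t(y)$ is then contained in $D_t(x)$. That disk misses $t$, so it is $D_t(y)$. Geodesics less than $x$ do not begin in it, so $y$ is right. The other case is symmetric.
\end{proof}

If $D_t(y)\subset D_t(x)$, we can push $c_t(y)$ into the interior of $D_t(y)$, so $d(c_t(x),c_t(y))\le1$. Unlike disjointness, inclusion of disks is transitive.

\subsection{The chain inequality}

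\begin{proposition}\label{prop:loops}
If $x_0<x_1<\dots<x_m$, then
\[
(x_0\cdot x_m)\ge\min_{0\le i<m}(x_i\cdot x_{i+1})-27.
\]
\end{proposition}
\begin{proof}
Let $n$ be the integer part of the minimum. We may assume that $n\ge12$. Put $k=n-11$. Since $|x_0|\ge n$, we can choose $t$ with $|c_t(x_0)|=k$. Write $c_i=c_t(x_i)$ whenever this is defined.

We show by induction on $j$ that $x_0,\dots,x_j$ meet the slit, that $x_i^t$ and $x_{i+1}^t$ are disjoint for $i<j$, and that $d(c_0,c_j)\le3$. This is clear for $j=0$. If it holds up to some $j<m$, then $|c_j|\le k+3=n-8$, so Lemma~\ref{lem:slit} applies to $x_j$ and $x_{j+1}$. This gives the first two assertions for $j+1$.

By Lemma~\ref{lem:nest}, the sequence $x_0,\dots,x_{j+1}$ consists of a block of left loops followed by a block of right loops, and one of the blocks may be empty. Within each block the disks are nested, so the corresponding $c_i$ are at distance at most $1$ from each other. By Lemma~\ref{lem:slit}, passing from one block to the other also costs at most $1$. Hence $d(c_0,c_{j+1})\le3$, and the induction is complete.

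In particular $|c_m|\ge k-3$. Applying \eqref{eq:U2} to $c_0$ and $c_m$ gives
\[
d(x_0,x_m)\le(|x_0|-k+12)+3+(|x_m|-k+15).
\]
Thus $(x_0\cdot x_m)\ge k-15=n-26$.
\end{proof}

\begin{theorem}\label{thm:chain}
There is a constant $C$ such that, for all high-filling rays $l_0<l_1<\dots<l_m$,
\[
\diam\{[l_0],\dots,[l_m]\}\le C\max_{0\le i<m}\rho([l_i],[l_{i+1}]).
\]
Consequently, choosing one ray over each point of $\partial\RG$ gives a chain order on $\partial\RG$.
\end{theorem}
\begin{proof}
Take $x_i$ far along $P(o,l_i)$, oriented to begin along $l_i$. We can choose these loops to be distinct vertices, and they satisfy $x_0<\dots<x_m$ because their feet are close to those of the $l_i$. Apply Proposition~\ref{prop:loops} to each subsequence $x_i,x_{i+1},\dots,x_j$, and let the loops tend to the points $[l_i]$. We obtain, for Gromov products in $\partial\LG$,
\[
([l_i]\cdot[l_j])\ge\min_{0\le s<m}([l_s]\cdot[l_{s+1}])-C',
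\]
where $C'$ depends only on the hyperbolicity constant. This is the inequality for a visual metric on $\partial\LG$. Lemma~\ref{lem:qs} transfers it to $\rho$. The last assertion uses the surjectivity in Theorem~\ref{thm:BW}.
\end{proof}

There is a corresponding statement inside the graph.

\begin{corollary}\label{cor:graph}
For every $r\ge1$, the vertex set of $\LG$ has an $(r,7r+108)$-order. Hence, for every $r$, the ray graph has an $(r,R)$-order for some $R$.
\end{corollary}
\begin{proof}
Orient each loop, and let $X_k=\{x: kr\le|x|<(k+1)r\}$. The set $X_0$ has diameter at most $2r$. For $k\ge1$, order $X_k$ by $<$. Consecutive terms of an increasing $r$-chain in $X_k$ have Gromov product at least $kr-r/2$. By Proposition~\ref{prop:loops}, any two terms have product at least $kr-r/2-27$, so they are at distance at most $3r+54$. Now apply Lemma~\ref{lem:slabs}.
\end{proof}

\section{Rays with prescribed distances}\label{sec:spirals}

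\subsection{Outline}

All our embeddings come from the following statement.

\begin{proposition}\label{prop:construction}
Let $V$ be a nonempty countable metric space, and let $\eps_0,\eps_1,\dots$ be positive numbers with $\eps_0\ge\diam V$ and $\eps_{n+1}\le\eps_n/32$. Suppose that $V$ has an $(\eps_{n+1},\eps_n/32)$-order for every $n\ge0$. Put
\[
N(v,w)=\sup\{n: d(v,w)\le\eps_n\}\in\{0,1,\dots,\infty\}.
\]
Then there are short rays $a_n(v)$, for $n\ge0$ and $v\in V$, such that
\[
\Big|\,d_\RG\big(a_n(v),a_m(w)\big)-\big(n+m-2\min\{n,m,N(v,w)\}\big)\Big|\le3.
\]
\end{proposition}

We build the rays one level at a time. Rays of level $n$ are disjoint when their indices are within $\eps_n$. A ray of level $n+1$ is a spiral which winds once around finitely many disjoint rays of level $n$. Disjointness gives the upper bound on distances. For the lower bound, we show that a ray which begins like a spiral forces its neighbors to begin like one of the rays inside that spiral.

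\subsection{Combs}

The rays of one level cross each other in $S$, so we draw them in a model where they do not. Let $\Lambda_0\subset[0,1]$ be the middle-thirds Cantor set, and put
\[
\Lambda=(4+\Lambda_0)\cup(5+\Lambda_0)\subset[4,6].
\]
Use polar coordinates $(\theta,r)$ on a plane, with $\theta\in\R/\Z$.

\begin{definition}
A \emph{comb} is given by pairwise disjoint open intervals $J_v\subset(0,\frac12)$, for $v\in V$. Let $\theta_v$ be the midpoint of $J_v$. The \emph{hub} is the disk $B=\{r<3\}$. The \emph{tooth} of $v$ is $T_v=J_v\times(0,7)$, its \emph{axis} is $\{\theta_v\}\times(0,6]$, and its \emph{marked points} are $\{\theta_v\}\times\Lambda$. Removing the marked points from the axis leaves the \emph{stem} $\{\theta_v\}\times(0,4)$ and countably many open arcs, called \emph{gaps}. For $A\subset V$ we write $W(A)=B\cup\bigcup_{v\in A}T_v$.
\end{definition}

\begin{definition}
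A \emph{placement of level $n$} is a comb together with a continuous map $\Psi_n:W(V)\to\Sph^2$ such that:
\begin{enumerate}
\item $\Psi_n^{-1}(\infty)$ is the center of the hub, and $\Psi_n^{-1}(K)$ is the set of marked points;
\item $\Psi_n$ is injective on $W(\{v,w\})$ whenever $d(v,w)\le\eps_n$.
\end{enumerate}
The image of the stem of $v$ is a short ray, which we denote by $a_n(v)$.
\end{definition}

Note that $\Psi_n$ is an embedding on $W(A)$ whenever $\diam A\le\eps_n$. In particular,
\begin{equation}\label{eq:horizontal}
d(v,w)\le\eps_n\quad\Longrightarrow\quad d_\RG(a_n(v),a_n(w))\le1.
\end{equation}

For level $0$, take any comb. The closure of its set of marked points is a Cantor set which meets $W(V)$ only in the marked points. Let $K$ be the union of this set and a Cantor set in $\{r>7\}$. Compactify the plane to a sphere, and let the center play the role of $\infty$. Since all Cantor sets in the sphere are equivalent under homeomorphism \cite{Moise}, we may take this as our model of $S$. Then the inclusion is a placement of level $0$.

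In the next two subsections we are given a placement of level $n$, and we construct one of level $n+1$.

\subsection{Choosing the teeth}

Put $\eps=\eps_{n+1}$ and $\delta=\eps_n/32\ge\eps$, and let $\prec$ be an $(\eps,\delta)$-order on $V$. Write $x\below y$ if $x=y$ or there is an increasing $\eps$-chain from $x$ to $y$. This relation is transitive, and it implies $d(x,y)\le\delta$. Any two points within $\eps$ of each other are comparable under it.

Enumerate $V$, and let $q(u)$ be the first point of $V$ within $4\delta$ of $u$. If $d(u,x)\le4\delta$, then $q(u)$ comes no later than $x$ in the enumeration. So $q$ takes finitely many values on each closed ball of radius $4\delta$. We can therefore define $p(x)$ to be the element $j$ of $\{q(u):u\below x\}$ for which $\theta_j$ is largest. Set
\begin{align*}
\sigma_1(x)&=\{p(y): x\below y\},\\
\sigma_2(x)&=\{p(w): d(w,y)\le2\delta\text{ for some $y$ with }x\below y\}.
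\end{align*}
The spiral of $x$ will start in the tooth of $p(x)$. It will visit the teeth of $\sigma_1(x)$ on its first turn and those of $\sigma_2(x)$ on its second.

\begin{lemma}\label{lem:sigma}
We have $p(x)\in\sigma_1(x)\subset\sigma_2(x)$. The set $\sigma_2(x)$ is finite, and its points are within $\eps_n/4$ of $x$. If $x\below y$, then
\[
\theta_{p(x)}\le\theta_{p(y)},\qquad\sigma_1(y)\subset\sigma_1(x)\subset\sigma_2(y)\subset\sigma_2(x).
\]
\end{lemma}
\begin{proof}
An element of $\sigma_2(x)$ has the form $q(u)$, where $u\below w$, $d(w,y)\le2\delta$ and $x\below y$. Thus $d(u,x)\le4\delta$. This gives finiteness, and $d(q(u),x)\le8\delta=\eps_n/4$. If $x\below y$ and $x\below w$, then $d(w,y)\le2\delta$, which shows that $\sigma_1(x)\subset\sigma_2(y)$. The remaining assertions follow from reflexivity and transitivity of $\below$.
\end{proof}

We now choose the new comb, whose data we mark with primes. Take pairwise disjoint open intervals $J'_x$, with $J'_x$ contained in the part of $J_{p(x)}$ where $\theta<\theta_{p(x)}$. Arrange those with the same value of $p$ in the order $\prec$. This is possible because $V$ is countable.

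Take also pairwise disjoint open intervals $H_x\subset(0,1)$, arranged in the reverse of the order $\prec$, each meeting $\Lambda_0$ and having its endpoints outside $\Lambda_0$. Pick $h_x\in H_x$ smaller than every point of $H_x\cap\Lambda_0$. Note that different $h_x$ lie in different components of $[0,1]-\Lambda_0$. By Lemma~\ref{lem:sigma},
\begin{equation}\label{eq:order}
x\below y\text{ and }x\ne y\quad\Longrightarrow\quad J'_x<J'_y\text{ and }H_x>H_y.
\end{equation}

\subsection{Spirals}

For $j\in V$, let $\beta_j:\R\to[0,3]$ be a piecewise linear function with compact support in $J_j$ and $\beta_j(\theta_j)=3$. Let $\tau$ be $0$ for $\theta\le\frac12$, $1$ for $\theta\ge1$, and linear in between. For $h\in H_x$ and real $\theta\in(0,\frac32)$, define
\[
f_{x,h}(\theta)=1+h+\tau(\theta)+\sum_{j\in\sigma_1(x)}\beta_j(\theta)+\sum_{j\in\sigma_2(x)}\beta_j(\theta-1).
\]
For $\alpha\in J'_x$, let $\gamma_x(\alpha,h)$ be the path which goes radially from the center to $(\alpha,f_{x,h}(\alpha))$ and then follows the graph $r=f_{x,h}(\theta)$ for $\alpha\le\theta<\frac32$. Let $O_x$ be the union of these paths over all $\alpha\in J'_x$ and $h\in H_x$, with the center removed. It is an open subset of $W(\sigma_2(x))$.

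\begin{lemma}\label{lem:lanes}
The paths $\gamma_x(\alpha,h)$ are embedded. If $x\ne y$ and $d(x,y)\le\eps$, then $O_x\cap O_y=\emptyset$.
\end{lemma}
\begin{proof}
The first assertion holds because $f_{x,h}(\theta)<f_{x,h}(\theta+1)$ for $0<\theta<\frac12$.

For the second, we may assume $x\below y$. Consider $\gamma_x(\alpha,h)$ and $\gamma_y(\alpha',h')$, and write $f=f_{x,h}$ and $g=f_{y,h'}$. By \eqref{eq:order}, we have $\alpha<\alpha'$ and $h'<h<h'+1$. Together with the inclusions of Lemma~\ref{lem:sigma}, this gives $g<f$ on $[\frac12,1]$ and
\[
g(\theta)<f(\theta)<g(\theta+1)<f(\theta+1)\qquad\text{for }0<\theta<\tfrac12.
\]
So the graphs are disjoint. The radial segment at $\alpha'$ stops at the lowest of these four heights. The radial segment at $\alpha$ stops at the second lowest, and at that angle the first turn of $\gamma_y(\alpha',h')$ has not yet begun. Hence neither radial segment meets the other path away from the center.
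\end{proof}

The \emph{spiral} $s_x$ follows $\gamma_x(\theta'_x,h_x)$ until $\theta=1+\theta_{p(x)}$. At that moment it is on the axis of $p(x)$, at height $5+h_x$. It then runs outward along this axis up to height $5+\max(H_x\cap\Lambda_0)$, and stops. We call this last segment its \emph{tip}. Apart from the center, all of $s_x$ lies in $O_x$.

Before the tip, $s_x$ meets the axes only at heights $4+h_x$, $5+h_x$, or less than $3$, and none of these is in $\Lambda$. So the marked points on $s_x$ are those on the tip. They form a Cantor set which contains the endpoint of $s_x$ and is open and closed among the marked points of $p(x)$.

Define a map $\Phi$ from the new comb to the old one as follows. On the hub, put $\Phi(\theta,r)=(\theta,r/3)$. Extend this to an embedding of each tooth $T'_x$ into $O_x$, which sends $T'_x-B$ to a thin band in $\{r\ge1\}$ around the part of $s_x$ with $r\geq 1$. We choose the band thin enough to contain no marked points other than those on the tip. We parametrize it so that the axis of $T'_x$ goes onto $s_x$, with marked points going onto marked points. This can be done since any two Cantor sets in an interval are order isomorphic.

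\begin{lemma}\label{lem:placement}
The map $\Psi_{n+1}=\Psi_n\circ\Phi$ is a placement of level $n+1$, and $a_{n+1}(x)$ is disjoint from $a_n(p(x))$.
\end{lemma}
\begin{proof}
The first condition on placements holds by construction. Suppose that $d(x,y)\le\eps$. By Lemma~\ref{lem:lanes}, $\Phi$ is injective on $W'(\{x,y\})$. Its image lies in $W(A)$, where $A=\sigma_2(x)\cup\sigma_2(y)$. Since $\diam A\le\eps_n/2+\eps\le\eps_n$, the map $\Psi_n$ is injective there.

Finally, $s_x$ meets the axis of $p(x)$ only at heights greater than $4$, so it misses the stem of $p(x)$. Both arcs lie in $W(\sigma_2(x))$, on which $\Psi_n$ is injective.
\end{proof}

This completes the induction, and defines $a_n(v)$ for all $n$ and $v$.

\subsection{Arcs of the circle}

We next say what it means to begin like a tooth. Fix $n$ and $v$, and identify $T_v$ with its image under $\Psi_n$. Call the parts of $T_v$ where $\theta<\theta_v$ and $\theta>\theta_v$ its \emph{left} and \emph{right banks}. For $c\in\Lambda$, let $\xi^-(c)$ and $\xi^+(c)$ be the short rays which reach the marked point at height $c$ through the left and right bank respectively. Both $\xi^\pm(4)$ are isotopic to $a_n(v)$.

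These rays can be drawn disjointly, and different values of $c$ give different endpoints. So their feet occur on the circle in the following order: first the $\xi^-(c)$ with $c$ decreasing, and then the $\xi^+(c)$ with $c$ increasing. Let $I_n(v)$ be the closed arc from $\xi^-(6)$ to $\xi^+(6)$ which contains $a_n(v)$. It is a proper arc, since $K$ has points outside $T_v$. The arcs $I_0(v)$ are pairwise disjoint, because the teeth of level $0$ are.

A gap with endpoints at heights $c,c'$ has a \emph{left shadow}, the closed subarc of $I_n(v)$ between $\xi^-(c)$ and $\xi^-(c')$. It has a \emph{right shadow} defined in the same way. In the half-plane, lift a bank so that it starts at the point at infinity. The gap lifts to a line on the border of the lifted bank, and this line cuts off a lift of the shadow. Distinct gaps have no common endpoint, and no gap ends at height $4$. Hence shadows of distinct gaps are disjoint, and no shadow contains $a_n(v)$.

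In the next lemma, $p$, $\sigma_2$ and $h_x$ are the data used to pass from level $n$ to level $n+1$.

\begin{lemma}\label{lem:trap}
Let $x\in V$.
\begin{enumerate}
\item The arc $I_{n+1}(x)$ lies in the left shadow of the gap of $p(x)$ containing the height $4+h_x$.
\item Let $y$ be a short ray in $I_{n+1}(x)$, and let $y'$ be a short ray equal to $y$ or disjoint from it. Then $y'\in I_n(j)$ for some $j\in\sigma_2(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify $W(\sigma_2(x))$ with its image under $\Psi_n$. Let $g_0,\dots,g_k$ be the gaps which $s_x$ reaches, in order, up to the start of its tip. They are distinct. They lie on the axes of elements $j_0,\dots,j_k$ of $\sigma_2(x)$, where $j_0=j_k=p(x)$, and they are reached at real angles $\vartheta_0<\dots<\vartheta_k=\vartheta_0+1$.

The two short rays which bound $I_{n+1}(x)$ run along the two sides of $s_x$ and end at its endpoint. Each crosses each of $g_0,\dots,g_{k-1}$ exactly once. After that, one of them crosses $g_k$ once and continues in the right bank of $p(x)$. The other stays in the left bank.

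Both rays begin in the left bank of $p(x)$ and leave it through $g_0$. Since they never cross $g_0$ again, their lifts from the point at infinity end in the same lift of the left shadow of $g_0$. So does the interval between them. This proves (1).

For (2), let $\tilde I_i\subset\R$ be the lift of $I_n(j_i)$ corresponding to the angle $\vartheta_i$. These intervals are disjoint and occur in order, and $\tilde I_k$ is the next translate of $\tilde I_0$. We claim that for $1\le i\le k$, the geodesic $y$ has a lift with one end in $\tilde I_{i-1}$ and the other in $\tilde I_i$.

The region under the graph of $f_{x,h_x}$, for $\vartheta_{i-1}<\theta<\vartheta_i$, contains no marked point. So the part of $s_x$ between $g_{i-1}$ and $g_i$ can be homotoped to run down the right bank of $j_{i-1}$, along a small circle around $\infty$, and up the left bank of $j_i$. Consequently, some lift of $s_x$ passes from the lift of $g_{i-1}$ which cuts off a right shadow in $\tilde I_{i-1}$ to the lift of $g_i$ which cuts off a left shadow in $\tilde I_i$.

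As $g_{i-1}$ is crossed only once, this lift of $s_x$ starts at a point $\omega\in\tilde I_{i-1}$. The accompanying lifts of the two bounding rays both end in $\tilde I_i$. Indeed, a ray which crosses $g_i$ ends in the lifted shadow. The only other case is that of the ray which stays in the left bank when $i=k$, and its lift ends at the lift in $\tilde I_k$ of some $\xi^-(c)$. The geodesics from $\omega$ which project to rays of $I_{n+1}(x)$ include all those ending between these two points, on the side away from $\omega$, and every ray of $I_{n+1}(x)$ has such a lift. That side is contained in $\tilde I_i$, which proves the claim.

Suppose now that $y'$ lies in none of the arcs $I_n(j_i)$. Then its foot has a lift strictly between $\tilde I_{i-1}$ and $\tilde I_i$ for some $i$. The vertical lift of $y'$ at this point crosses the lift of $y$ given by the claim. This is impossible, since $y$ is simple and $y'$ is equal to it or disjoint from it.
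\end{proof}

Part (1) has three consequences. First, $I_{n+1}(x)\subset I_n(p(x))$. Second, by induction on $n$, the arcs of any one level are pairwise disjoint; this is what was used for the intervals $\tilde I_i$ in part (2). Third, no ray $a_n(v)$ lies in an arc of level greater than $n$.

\subsection{Distances}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
We will use the estimate $\sum_{i\ge l}\eps_i/4\le\eps_l/2$.

For the upper bound, let $l=\min\{n,m,N(v,w)\}$. Applying Lemma~\ref{lem:placement} repeatedly, we find a path of length at most $n-l$ from $a_n(v)$ to some $a_l(u)$. By Lemma~\ref{lem:sigma}, $d(u,v)\le\eps_l/2$. So \eqref{eq:horizontal} gives $d_\RG(a_n(v),a_l(v))\le n-l+1$. The same holds for $w$ and $m$, and $d_\RG(a_l(v),a_l(w))\le1$. Hence
\[
d_\RG(a_n(v),a_m(w))\le n+m-2l+3.
\]

For the lower bound, let $y_0,\dots,y_k$ be a path from $a_n(v)$ to $a_m(w)$, in which we allow consecutive vertices to be equal. We have $y_0\in I_n(v)$. By Lemma~\ref{lem:trap}(2) and induction, for $i\le\min\{k,n\}$,
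\begin{equation}\label{eq:follow}
y_i\in I_{n-i}(u)\quad\text{for some $u$ with }d(u,v)\le\eps_{n-i}/2.
\end{equation}
Since $a_m(w)$ lies in no arc of level greater than $m$, it follows that $k\ge n-m$. By symmetry, $k\ge|n-m|$.

If $k>n+m$ there is nothing to prove. Otherwise put $l=\lfloor(n+m-k)/2\rfloor$, so that $0\le l\le\min\{n,m\}$. Repeating one vertex if necessary, we lengthen the path to have length $(n-l)+(m-l)$. Apply \eqref{eq:follow} from both ends. The vertex $y_{n-l}$ lies in $I_l(u)\cap I_l(u')$, where $u$ is within $\eps_l/2$ of $v$ and $u'$ is within $\eps_l/2$ of $w$. The arcs of level $l$ are disjoint, so $u=u'$. Therefore $d(v,w)\le\eps_l$, that is, $l\le N(v,w)$. We conclude that
\[
k\ge n+m-2l-1\ge n+m-2\min\{n,m,N(v,w)\}-1.\qedhere
\]
\end{proof}

\section{Subspaces of the boundary and of the ray graph}\label{sec:subspaces}

We now show that the restrictions found in Section~\ref{sec:chains} are the only ones. We write $O(1)$ for an error bounded independently of the points involved.

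\subsection{The boundary}

\begin{lemma}\label{lem:boundary}
Let $Z$ be a separable metric space satisfying the hypotheses of Proposition~\ref{prop:construction}, apart from countability. Then there is a map $f:Z\to\partial\RG$ with $(f(z)\cdot f(z'))=N(z,z')+O(1)$ for all $z\ne z'$.
\end{lemma}
\begin{proof}
Apply the proposition to a countable dense subset $V$. Based at any ray of level $0$, Gromov products in $\RG$ satisfy
\[
(a_n(v)\cdot a_m(w))=\min\{n,m,N(v,w)\}+O(1).
\]
For $z\in Z$, choose $z_n\in V$ within $\eps_n/2$ of $z$. Then $N(z_n,z_m)\ge\min\{n,m\}$, so $a_n(z_n)$ converges to a point $f(z)\in\partial\RG$. If $z\ne z'$, then $N(z_n,z'_m)$ is within $1$ of $N(z,z')$ for all large $n$ and $m$.
\end{proof}

\begin{theorem}\label{thm:qs}
For a bounded separable metric space $(Z,d)$, the following are equivalent:
\begin{enumerate}
\item $Z$ embeds quasisymmetrically in $(\partial\RG,\rho)$.
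\item $Z$ has a chain order.
\item There is $C$ such that $Z$ has an $(r,Cr)$-order for each $r>0$, where the order may depend on $r$.
\item For all small enough $\alpha>0$, the snowflake $(Z,d^\alpha)$ has a bi-Lipschitz embedding in $(\partial\RG,\rho)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Pull back the chain order of Theorem~\ref{thm:chain}, and apply Lemma~\ref{lem:qs} to the inverse of the embedding. This gives (2). It is immediate that (2) implies (3) and that (4) implies (1).

Assume (3), with $C\ge1$. For any $\lambda\ge32C$, the numbers $\eps_n=\lambda^{-n}\eps_0$, with $\eps_0\ge\diam Z$, satisfy the hypotheses of Lemma~\ref{lem:boundary}. Let $a$ be the parameter of the visual metric $\rho$. Up to bounded factors, $\rho(f(z),f(z'))$ equals $a^{-N(z,z')}$ and $d(z,z')$ equals $\lambda^{-N(z,z')}$. This gives (4), with $\alpha=\log a/\log\lambda$.
\end{proof}

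\begin{theorem}\label{thm:uniform}
A separable metric space $Z$ embeds uniformly in $\partial\RG$ if and only if, for every $R>0$, it has an $(r,R)$-order for some $r>0$.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:chain}. Conversely, replace $d$ by $\min\{d,1\}$, which changes neither side of the equivalence. Put $\eps_0=1$, and choose each $\eps_{n+1}\le\eps_n/32$ so small that $Z$ has an $(\eps_{n+1},\eps_n/32)$-order. The map of Lemma~\ref{lem:boundary} is then a uniform embedding, since $d(z,z')\to0$ exactly when $N(z,z')\to\infty$.
\end{proof}

\subsection{The graph}

We treat hyperbolic spaces first. The passage from a metric at infinity to the space itself follows the hyperbolic cone construction of Bonk and Schramm \cite{BS}.

\begin{theorem}\label{theorem-hyp}\label{thm:hyperbolic}
For a separable geodesic hyperbolic space $X$, the following are equivalent:
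\begin{enumerate}
\item $X$ embeds coarsely in $\RG$.
\item For every $r$, the space $X$ has an $(r,R)$-order for some $R$.
\item There are $\kappa>0$ and $f:X\to\RG$ with $d_\RG(fx,fy)=\kappa\,d(x,y)+O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Corollary~\ref{cor:graph}. Assume (2).

In this proof, $|x|$ and $(x\cdot y)$ refer to a basepoint $b\in X$. Choose $\delta>0$ so that $(x\cdot z)\ge\min\{(x\cdot y),(y\cdot z)\}-\delta$, and so that the points at distance $t\le(x\cdot y)$ from $b$ on geodesics $[b,x]$ and $[b,y]$ are within $\delta$ of each other. Let $V$ be a countable dense subset of $X$. For small $\mu>0$, the usual chain construction \cite[Section~2.2]{BuS} gives a metric $d'$ on $V$ with
\[
\tfrac14e^{-\mu(x\cdot y)}\le d'(x,y)\le e^{-\mu(x\cdot y)}\qquad(x\ne y).
\]

We check that $(V,d')$ satisfies condition (3) of Theorem~\ref{thm:qs}. For $r\ge\frac14$, any order is an $(r,4r)$-order. Let $r<\frac14$, and define $t$ by $e^{-\mu t}=4r$. Distinct points with $d'(x,y)\le r$ have $(x\cdot y)\ge t$. So points with $|x|<t$ lie on no $r$-chain with more than one term, and we place them first. For the other points, let $\pi(x)$ be the point at distance $t$ from $b$ on a chosen geodesic $[b,x]$, and pull back a $(\delta,R)$-order on $X$ by $\pi$.

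An increasing $r$-chain projects to an increasing $\delta$-chain, which has diameter at most $R$. Any two of its terms therefore satisfy
\[
(x\cdot y)\ge t-\tfrac12d(\pi x,\pi y)\ge t-R/2.
\]
So its $d'$-diameter is at most $4e^{\mu R/2}r$, as required.

We can now apply Proposition~\ref{prop:construction} to $(V,d')$, with $\eps_n=\lambda^{-n}$ and $\lambda$ large. Put $\kappa=\mu/\log\lambda$. Then $N(x,y)=\kappa(x\cdot y)+O(1)$ for $x\ne y$. Define $f(x)=a_{\lfloor\kappa|x|\rfloor}(x)$. Since $(x\cdot y)\le\min\{|x|,|y|\}$, we get
\[
d_\RG(fx,fy)=\kappa|x|+\kappa|y|-2\kappa(x\cdot y)+O(1)=\kappa\,d(x,y)+O(1).
\]
Extend $f$ to $X$ by moving each point a distance at most $1$ into $V$.
\end{proof}

For a general space we attach a combinatorial horoball, in the manner of Groves and Manning \cite{GM}, with scales adapted to the orders.

\begin{theorem}\label{thm:coarse}
A separable metric space $Z$ embeds coarsely in $\RG$ if and only if, for every $r$, it has an $(r,R)$-order for some $R$.
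\end{theorem}
\begin{proof}
The condition is necessary by Corollary~\ref{cor:graph}. For the converse, we may replace $Z$ by a countable dense subset. Put $r_0=1$, and choose $r_{k+1}\ge2r_k$ so that $Z$ has an $(r_k,r_{k+1})$-order. Let $\Gamma$ be the graph with vertices $(x,k)$, for $x\in Z$ and integers $k\ge0$. It has vertical edges from $(x,k)$ to $(x,k+1)$, and horizontal edges from $(x,k)$ to $(y,k)$ when $d(x,y)\le r_k$.

For $u=(x,k)$ and $v=(y,l)$, let $M(u,v)$ be the least $M\ge\max\{k,l\}$ with $d(x,y)\le r_M$. We claim that
\begin{equation}\label{eq:horoball}
\big|d_\Gamma(u,v)-(2M(u,v)-k-l)\big|\le1.
\end{equation}
The upper bound comes from going up to level $M$, across, and down. For the lower bound, consider a path with top level $T$ and $h$ horizontal edges. Its length is at least $2T-k-l+h$. If $h=0$, then $M\le T$. If $h\ge1$, then $M\le T+\lceil\log_2h\rceil$, and $2\lceil\log_2h\rceil\le h+1$. This proves \eqref{eq:horoball}. In particular, $x\mapsto(x,0)$ is a coarse embedding of $Z$ in $\Gamma$.

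Next, $\Gamma$ is hyperbolic. We have $M(u,v)\le\max\{M(u,w),M(w,v)\}+1$ for all vertices. Given $u,v,w,z$, suppose by symmetry that $M(u,w)$ is the smallest of $M(u,w)$, $M(u,z)$, $M(v,w)$, $M(v,z)$. Then
\[
M(u,v)+M(w,z)\le M(v,w)+M(u,z)+2.
\]
With \eqref{eq:horoball}, this gives the four-point condition for $d_\Gamma$.

Finally, let $s\ge1$ be an integer, and let $X_j$ be the set of vertices with level in $[js,(j+1)s)$. By \eqref{eq:horoball}, vertices of $X_j$ within distance $s$ have $M\le k$, where $k=(j+2)s$. Order $X_j$ by pulling back an $(r_k,r_{k+1})$-order on $Z$. Any two terms of an increasing $s$-chain then have $M\le k+1$, so they are within distance $4s+3$. By Lemma~\ref{lem:slabs}, $\Gamma$ satisfies condition (2) of Theorem~\ref{thm:hyperbolic}. Hence $\Gamma$ embeds coarsely in $\RG$, and so does $Z$.
\end{proof}

\subsection{Examples}

Suppose that $Z$ is covered by $k$ families of sets of diameter at most $D$, and that distinct sets of one family are more than $r$ apart. Listing the families one after another gives an $(r,k(D+r))$-order. Thus finite Assouad--Nagata dimension implies condition (3) of Theorem~\ref{thm:qs}, and finite asymptotic dimension implies the condition of Theorem~\ref{thm:coarse}.

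In the other direction, the obstruction comes from shift graphs, by the classical Ramsey argument of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{lem:ramsey}
For every $k$ there is $n$ with the following property. Let $e_1,\dots,e_n$ be vectors in a normed space such that $\|t\|_2\le\|\sum t_ie_i\|\le2\|t\|_2$ for all $t\in\R^n$. Then every linear order on the ball of radius $2\sqrt k$ has an increasing $3$-chain of diameter at least $\sqrt{2k}$.
\end{lemma}
\begin{proof}
For a $k$-element set $A\subset\{1,\dots,n\}$, the point $x_A=\sum_{i\in A}e_i$ lies in the ball. Color each $(k+1)$-element set according to whether deleting its least or its greatest element gives the smaller point. If $n$ is large, Ramsey's theorem gives $i_1<\dots<i_{2k}$ all of whose $(k+1)$-element subsets have the same color. The points associated to $\{i_{s+1},\dots,i_{s+k}\}$, for $0\le s\le k$, then form a monotone sequence. Its steps are at most $2\sqrt2<3$, and its ends are at least $\sqrt{2k}$ apart.
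\end{proof}

\begin{corollary}\label{cor:banach}
Let $E$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item $E$ does not embed coarsely in $\RG$, nor in $\Mod(S)$.
\item The unit ball of $E$ does not embed uniformly in $\partial\RG$.
\item Infinite-dimensional real hyperbolic space does not embed coarsely in $\RG$. The spaces $\mathbb H^n$ embed quasi-isometrically, but not with constants independent of $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Dvoretzky's theorem \cite{Dvoretzky}, $E$ contains vectors as in Lemma~\ref{lem:ramsey} for every $n$. So $E$ has no $(3,R)$-order for any $R$, and (1) follows from Corollary~\ref{cor:graph} and \cite{SC}. Dividing by $2\sqrt k$ shows that the unit ball has no $(r,\frac12)$-order for any $r>0$, and (2) follows from Theorem~\ref{thm:chain}.

For (3), horospheres are Euclidean or Hilbert spaces, and they are coarsely embedded with control functions independent of the dimension. So the first assertion follows from (1). Each $\mathbb H^n$ embeds by Theorem~\ref{thm:hyperbolic}, since it has finite asymptotic dimension. Uniform constants would give $(3,R)$-orders on all Euclidean spaces with a single $R$, contradicting Lemma~\ref{lem:ramsey}.
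\end{proof}

\begin{remark}
Our criteria decide whether an embedding exists, but the constants are not optimal. In particular, we do not determine the largest exponent $\alpha$ which is possible for a given space in Theorem~\ref{thm:qs}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABV}
C. Abbott, A. Bar-Natan and A. Vadnere, \emph{Gromov boundary of the grand arc graph}, with an appendix by L. Chen, arXiv:2607.00957.

\bibitem{Bavard}
J. Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. {\bf 20} (2016), 491--535.

\bibitem{Bavard2}
J. Bavard, \emph{An infinite clique of high-filling rays in the plane minus a Cantor set}, arXiv:2106.01962.

\bibitem{BW}
J. Bavard and A. Walker, \emph{The Gromov boundary of the ray graph}, arXiv:1608.04475.

\bibitem{BW2}
J. Bavard and A. Walker, \emph{Two simultaneous actions of big mapping class groups}, arXiv:1806.10272.

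\bibitem{BS}
M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. {\bf 10} (2000), 266--306.

\bibitem{BuS}
S. Buyalo and V. Schroeder, \emph{Elements of asymptotic geometry}, European Mathematical Society, 2007.

\bibitem{Calegari}
D. Calegari, \emph{Big mapping class groups and dynamics}, blog post, 2009.

\bibitem{CR}
L. Chen and A. J. Rasmussen, \emph{Laminations and 2-filling rays on infinite type surfaces}, arXiv:2010.06029.

\bibitem{Dvoretzky}
A. Dvoretzky, \emph{Some results on convex bodies and Banach spaces}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 123--160.

\bibitem{EH}
P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{EM}
A. Erschler and I. Mitrofanov, \emph{Assouad--Nagata dimension and gap for ordered metric spaces}, arXiv:2109.12181.

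\bibitem{GM}
D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. {\bf 168} (2008), 317--429.

\bibitem{HPW}
S. Hensel, P. Przytycki and R. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. {\bf 17} (2015), 755--762.

\bibitem{Kopreski}
M. C. Kopreski, \emph{The asymptotic dimension of the grand arc graph is infinite}, arXiv:2402.03603.

\bibitem{LS}
C. J. Leininger and S. Schleimer, \emph{Hyperbolic spaces in Teichm\"uller spaces}, arXiv:1110.6526.

\bibitem{Moise}
E. E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{SC}
A. Schaffer-Cohen, \emph{Graphs of curves and arcs quasi-isometric to big mapping class groups}, arXiv:2006.14760.

\end{thebibliography}

\end{document}
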